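\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vecb}{\boldsymbol{b}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}

\title{A Max--Min Recursion for Holant Problems\\ with Log-Concave Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Li, Qiu and Zhang (SODA'25) proved that Holant problems with log-concave signatures, such as counting $b$-matchings, have a fully polynomial-time approximation scheme (FPTAS) on graphs of bounded degree. We give a short, self-contained proof of their theorem, under the same hypotheses and within the same running time bound.

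The algorithm truncates an exact \emph{max--min recursion} for marginal ratios, and one induction on the number of edges bounds its error. The proof uses no coupling, no linear program and no zero-free region.
\end{abstract}

\section{Introduction}

A symmetric Boolean Holant instance $\Phi=(G,\{f_v\}_{v\in V})$ consists of a graph $G=(V,E)$ and, for each vertex $v$, a sequence $f_v=[f_v(0),\dots,f_v(\deg_G(v))]$ called its \emph{signature}. All signatures in this paper are non-negative. With $E_v$ the set of edges at $v$, the \emph{partition function} of $\Phi$ is
\[
  Z(\Phi)=\sum_{S\subseteq E}\ \prod_{v\in V}f_v(\abs{S\cap E_v}).
\]
For example, if $f_v(k)$ is $1$ for $k\le b$ and $0$ otherwise, then $Z(\Phi)$ counts the $b$-matchings of $G$.

Randomized approximation schemes for $b$-matchings came first. Huang, Lu and Zhang~\cite{HLZ16} treated $b\le 7$ on all graphs. Chen and Gu~\cite{CG24} treated every $b$, and more generally log-concave signatures, on graphs of bounded degree. Their tool was a recursive coupling, which also enters the degree-free spectral independence bound of Chen, Chen and Zhang~\cite{CCZ26}.

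On the deterministic side, Bayati, Gamarnik, Katz, Nair and Tetali~\cite{BGKNT07} solved the case $b=1$ on graphs of bounded degree by correlation decay, that is, by truncating a recursion for marginals (see also Weitz~\cite{Wei06}). The log-concave case is due to He, Li, Qiu and Zhang~\cite{HLQZ25}. They noted that a suitable recursion was missing for $b>1$, and instead encoded the coupling of Chen and Gu in a linear program, following Moitra~\cite{Moi19}. Two later approaches also start from a coupling. Chen, Feng, Guo, Zhang and Zou~\cite{CFGZZ24} turn coupling independence into an FPTAS for spin systems, again through linear programs. Shao and Shi~\cite{SS26} deduce from the coupling of Chen and Gu a zero-free region for each fixed finite family of log-concave signatures that are positive at $0$. Such a region is the input to the interpolation method~\cite{Bar16,PR17}.

In this paper we show that a suitable recursion exists, once it is allowed to contain a maximum and a minimum. The theorem of~\cite{HLQZ25} then follows by the same plan as for ordinary matchings.

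\subsection{Main results}

The statements in this subsection are due to~\cite{HLQZ25}. Our contribution is the algorithm and its proof.

\paragraph{$\vecb$-matchings}
Let $\vecb=\{b_v\}_{v\in V}$ be a vector of positive integers. An edge set $S$ is a \emph{$\vecb$-matching} if $\abs{S\cap E_v}\le b_v$ for all $v$, and a \emph{$\vecb$-edge cover} if $\abs{S\cap E_v}\ge b_v$ for all $v$.

\begin{theorem}[Informal version of Corollary~\ref{cor:matchings}]\label{thm:informal-matchings}
For each fixed $\Delta$, counting $\vecb$-matchings and counting $\vecb$-edge covers both admit an FPTAS on graphs of maximum degree at most $\Delta$.
\end{theorem}

\paragraph{Holant problems with log-concave signatures}
A signature $f=[f(0),\dots,f(d)]$ is \emph{log-concave} if its support is an interval and $f(k)^2\ge f(k-1)f(k+1)$ for $0<k<d$.

\begin{condition}\label{cond}
Every signature $f_v$ of $\Phi$ is log-concave and has $f_v(0)>0$.
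\end{condition}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
For each fixed $\Delta$ and $r$, there is an FPTAS for $Z(\Phi)$ on the instances that satisfy Condition~\ref{cond}, have maximum degree at most $\Delta$, and have $f_v(1)\le rf_v(0)$ for all $v$.
\end{theorem}

\subsection{Overview of our techniques}

We estimate the factor $R$ by which the partition function changes when an occupied half-edge is attached to a vertex $v$. Splitting on any edge $e$ at $v$ gives
\[
  R=\frac{x_e(1+y_ez_e)}{1+x_ey_e},
\]
where $x_e,y_e,z_e$ are ratios of the same kind in the graph without $e$. If $R\le x_e$, this formula does not amplify small relative errors in its arguments. If $R>x_e$, it can. Some edge always has $R\le x_e$, but recognizing one seems to require knowing $R$. The same obstacle is the reason for the extended coupling tree of~\cite{HLQZ25}, where these edges are called \emph{amenable} and an example shows that not all edges are amenable.

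\subsubsection{The max--min recursion}
We avoid the choice of an edge by writing
\[
  R=\max_{e\in E_v}\ \min\left\{x_e,\ \frac{x_e(1+y_ez_e)}{1+x_ey_e}\right\}.
\]
Each term is at most $R$, and the term of an amenable edge equals $R$. The minimum switches the formula off exactly where it would amplify errors. So no term amplifies errors, and neither does their maximum.

\subsubsection{Bounding the truncation error}
We give the recursion a depth budget, and charge the calls for $y_e$ and $z_e$ but not the call for $x_e$. The uncharged calls delete the edges at $v$ one by one and end at an isolated vertex, where the ratio is known exactly. The error in $x_e$ enters with weight equal to the probability that $e$ is unoccupied. These weights multiply to the probability that all edges at $v$ are unoccupied, which is at least a constant $B>0$. Each unit of budget therefore shrinks the error bound by a factor $1-B$.

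Two ingredients come from Chen and Gu~\cite{CG24}: the lower bound $B$, and the existence of an amenable edge by averaging over $E_v$. We prove both in full, in Lemmas~\ref{lem:bounds} and~\ref{lem:recursion}. The reduction from counting to half-edge ratios is the one used in~\cite{HLQZ25}. To our knowledge, the max--min recursion and its analysis are new.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} defines the ratios and bounds them. Section~\ref{sec:recursion} proves the recursion and its stability, Section~\ref{sec:estimator} truncates it, and Section~\ref{sec:counting} derives the counting results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We extend each input signature by zeros to an infinite sequence, which preserves Condition~\ref{cond}. For an instance $\Psi$ with signatures $g_v$, an edge set $S$ has weight $w_\Psi(S)=\prod_v g_v(\abs{S\cap E_v})$, where $E_v$ refers to the graph of $\Psi$. If $Z(\Psi)>0$, the Gibbs distribution is $\mu_\Psi=w_\Psi/Z(\Psi)$.

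For $a,\wh a\ge0$ and $\lambda\ge1$, we write $\wh a\approx_\lambda a$ if $a/\lambda\le\wh a\le\lambda a$. Logarithms are natural and $0^0=1$. Running times count arithmetic operations and comparisons. Appendix~\ref{sec:bits} bounds the bit lengths for rational inputs.

\subsection{Properties of Holant instances}

Fix an input $\Phi=(G,\{f_v\})$ that satisfies Condition~\ref{cond} and has maximum degree $\Delta\ge1$. We use the same parameters as~\cite{HLQZ25}:
\begin{equation}\label{eq:B}
  r=\max_{v\in V}\frac{f_v(1)}{f_v(0)},\qquad
  \frac1B=\max_{v\in V}\sum_{k=0}^{\deg_G(v)}\binom{\deg_G(v)}{k}\frac{f_v(k)}{f_v(0)}\,r^k .
\end{equation}
Thus $0<B\le1$.

\begin{definition}[Subinstances]
For an instance $\Psi$ with signatures $g_v$, let $\Psi_e$ be the result of deleting the edge $e$ and keeping all signatures. Let $\Psi^v$ be the result of \emph{shifting} $v$, that is, of replacing $g_v$ by $k\mapsto g_v(k+1)$. These operations commute, and we write, for example, $\Psi_e^{vu}$ for $((\Psi_e)^v)^u$. A \emph{subinstance} is an instance obtained from $\Phi$ by zero or more deletions and shifts in which every signature is positive at $0$.
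\end{definition}

Let $\Psi$ be a subinstance with signatures $g_v$. Then $Z(\Psi)\ge w_\Psi(\emptyset)>0$. Put $\rho_v(k)=g_v(k+1)/g_v(k)$, with $0/0=0$. By Condition~\ref{cond}, the sequence $\rho_v$ is non-increasing and $g_v(k+1)=\rho_v(k)g_v(k)$ for all $k$. A shift drops the first term of $\rho_v$, so it increases no $\rho_v(k)$. Hence
\begin{equation}\label{eq:shift}
  g_v(k+1)\le r\,g_v(k)\qquad\text{and}\qquad
  \frac{g_v(k)}{g_v(0)}=\prod_{j<k}\rho_v(j)\le\frac{f_v(k)}{f_v(0)}.
\end{equation}

For a vertex $v$, draw $S\sim\mu_\Psi$ and let $K=\abs{S\cap E_v}$. Define the \emph{marginal ratio} $R$ and the probability $p$ by
\begin{equation}\label{eq:R}
  R(\Psi,v)=\frac{Z(\Psi^v)}{Z(\Psi)}=\E[\rho_v(K)],\qquad p(\Psi,v)=\Prob[K=0].
\end{equation}

\begin{lemma}\label{lem:bounds}
For every subinstance $\Psi$ and vertex $v$,
\[
  p(\Psi,v)\ge B\qquad\text{and}\qquad p(\Psi,v)\,\rho_v(0)\le R(\Psi,v)\le\rho_v(0).
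\]
\end{lemma}

\begin{proof}
Let $S$ be an edge set disjoint from $E_v$, and let $T\subseteq E_v$ have size $k$. Apply the second bound in~\eqref{eq:shift} at $v$, and the first at the other endpoint of each edge of $T$. This gives
\[
  w_\Psi(S\cup T)\le\frac{f_v(k)}{f_v(0)}\,r^k\,w_\Psi(S).
\]
Summing over $S$ and $T$ and using $\abs{E_v}\le\deg_G(v)$, we get $Z(\Psi)\le B^{-1}p(\Psi,v)Z(\Psi)$. The bounds on $R(\Psi,v)$ follow from~\eqref{eq:R}, since $0\le\rho_v(K)\le\rho_v(0)$.
\end{proof}

\section{The Max--Min Recursion}\label{sec:recursion}

For $x,y,z\ge0$, define
\begin{equation}\label{eq:F}
  H(x,y,z)=\frac{x(1+yz)}{1+xy}=z+\frac{x-z}{1+xy},\qquad
  F(x,y,z)=\min\{x,\,H(x,y,z)\}.
\end{equation}
We show that $F$ gives an exact recursion for the marginal ratios, and then bound its response to errors in its arguments.

\subsection{Deriving the recursion}

Let $\Psi$ be a subinstance and let $v$ be a vertex with $g_v(1)>0$. For $e=\{v,u\}\in E_v$, both $\Psi_e$ and $\Psi_e^v$ are subinstances. Put
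\begin{equation}\label{eq:xyz}
  x_e=R(\Psi_e,v),\qquad y_e=R(\Psi_e^{v},u),\qquad z_e=R(\Psi_e^{vu},v).
\end{equation}
The instance $\Psi_e^{vu}$ is a subinstance unless $g_u(1)=0$. In that case its signature at $u$ is identically zero, so $y_e=0$, and we set $z_e=0$.

\begin{lemma}\label{lem:recursion}
Suppose that $g_v(1)>0$ and $E_v\ne\emptyset$. Then for every $e\in E_v$,
\begin{equation}\label{eq:edge}
  Z(\Psi)=(1+x_ey_e)\,Z(\Psi_e)\qquad\text{and}\qquad
  p(\Psi,v)=\frac{p(\Psi_e,v)}{1+x_ey_e}.
\end{equation}
Moreover,
\begin{equation}\label{eq:recursion}
  R(\Psi,v)=\max_{e\in E_v}F(x_e,y_e,z_e).
\end{equation}
\end{lemma}

\begin{proof}
Write $R=R(\Psi,v)$. Separating the edge sets that omit $e$ from those that contain it gives
\begin{align*}
  Z(\Psi)&=Z(\Psi_e)+Z(\Psi_e^{vu})=(1+x_ey_e)\,Z(\Psi_e),\\
  Z(\Psi^v)&=Z(\Psi_e^{v})+Z(\Psi_e^{vuv})=(x_e+x_ey_ez_e)\,Z(\Psi_e).
\end{align*}
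For $S\sim\mu_\Psi$, the event $e\notin S$ therefore has probability $1/(1+x_ey_e)>0$. Conditioned on this event, $S$ has law $\mu_{\Psi_e}$. This proves~\eqref{eq:edge}.

Dividing the two identities gives $R=H(x_e,y_e,z_e)$, so $F(x_e,y_e,z_e)=\min\{x_e,R\}$. It remains to find an edge with $x_e\ge R$. By~\eqref{eq:R}, we have $R=\E[\rho_v(K)]$ and $x_e=\E[\rho_v(K)\mid e\notin S]$. With $K'$ an independent copy of $K$,
\begin{align*}
  \sum_{e\in E_v}\Prob[e\notin S]\,(x_e-R)
  &=\E\big[(\abs{E_v}-K)(\rho_v(K)-R)\big]\\
  &=\tfrac12\,\E\big[(K'-K)(\rho_v(K)-\rho_v(K'))\big]\ \ge\ 0,
\end{align*}
because $\rho_v$ is non-increasing. Hence $x_e\ge R$ for some $e\in E_v$.
\end{proof}

\begin{remark}
For ordinary matchings $z_e=0$, so every edge gives $1/R=1/x_e+y_e$. Unrolling this over $E_v$ yields the recursion used in~\cite{BGKNT07}.
\end{remark}

\subsection{Stability of the recursion}

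\begin{lemma}\label{lem:stability}
Let $x,y,z\ge0$ and $1\le\alpha\le\lambda$. If $\wh x\approx_\alpha x$, $\wh y\approx_\lambda y$ and $\wh z\approx_\lambda z$, then
\[
  F(\wh x,\wh y,\wh z)\approx_\beta F(x,y,z),\qquad\text{where}\quad
  \beta=q\alpha+(1-q)\lambda\quad\text{and}\quad q=\frac1{1+xy}.
\]
\end{lemma}

\begin{proof}
The first expression for $H$ in~\eqref{eq:F} shows that $F$ is non-decreasing in $x$ and in $z$. The second shows that $F$ is non-increasing in $y$: if $z\le x$ then $H$ is non-increasing in $y$, and if $z>x$ then $F=x$ for every $y$. Therefore
\[
  F(x/\alpha,\ \lambda y,\ z/\lambda)\le F(\wh x,\wh y,\wh z)\le F(\alpha x,\ y/\lambda,\ \lambda z).
\]
At both extreme points the product of the last two arguments is still $yz$, so
\begin{align*}
  H(x/\alpha,\ \lambda y,\ z/\lambda)&=\frac{x(1+yz)}{\alpha+\lambda xy}=\frac{H(x,y,z)}{\beta},\\
  H(\alpha x,\ y/\lambda,\ \lambda z)&=\frac{x(1+yz)}{1/\alpha+xy/\lambda}
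   =\frac{H(x,y,z)}{q/\alpha+(1-q)/\lambda}\le\beta\,H(x,y,z).
\end{align*}
The last step is the convexity of $t\mapsto1/t$. Since $\alpha\le\beta$, we also have $x/\alpha\ge x/\beta$ and $\alpha x\le\beta x$. Taking minima gives both bounds on $F(\wh x,\wh y,\wh z)$.
\end{proof}

\section{The Marginal Ratio Estimator via Truncation}\label{sec:estimator}

For an integer $\ell\ge0$, put $\delta_\ell=(1-B)^\ell/B$. The goal of this section is the following estimate.

\begin{theorem}\label{thm:estimator}
Given a subinstance $\Psi$, a vertex $v$ and an integer $\ell\ge0$, one can deterministically compute a number $\wh R_\ell(\Psi,v)\approx_{1+\delta_\ell}R(\Psi,v)$ in time $O\big(\Delta\,(9\cdot\Delta!)^\ell\big)$.
\end{theorem}

\subsection{Setting up the estimator}

\begin{definition}[Truncated recursion with budget $\ell$]
If $\ell=0$, or $E_v=\emptyset$, or $g_v(1)=0$, let $\wh R_\ell(\Psi,v)=\rho_v(0)$. Otherwise let
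\begin{equation}\label{eq:estimator}
  \wh R_\ell(\Psi,v)=\max_{e=\{v,u\}\in E_v}
  F\Big(\wh R_{\ell}(\Psi_e,v),\ \wh R_{\ell-1}(\Psi_e^{v},u),\ \wh R_{\ell-1}(\Psi_e^{vu},v)\Big),
\end{equation}
where, as for $z_e$, the third argument is taken to be $0$ if $g_u(1)=0$.
\end{definition}

Each recursive call is made on a subinstance with one edge fewer, so the recursion terminates.

\subsection{The analysis of the estimator}

\begin{lemma}\label{lem:error}
For every subinstance $\Psi$, vertex $v$ and integer $\ell\ge0$,
\[
  \wh R_\ell(\Psi,v)\approx_{1+(1-p)\delta_\ell}R(\Psi,v),\qquad\text{where } p=p(\Psi,v).
\]
\end{lemma}

\begin{proof}
We induct on the number of edges of $\Psi$. If $E_v=\emptyset$ or $g_v(1)=0$, the estimate is exact by~\eqref{eq:R}. If $\ell=0$, Lemma~\ref{lem:bounds} shows that it is correct within the factor $1/p=1+(1-p)/p\le1+(1-p)\delta_0$.

In the remaining case, fix $e\in E_v$ and let $\wh x,\wh y,\wh z$ be the three arguments of $F$ in~\eqref{eq:estimator}. Put
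\[
  \alpha=1+\big(1-p(\Psi_e,v)\big)\delta_\ell,\qquad
  \lambda=1+(1-B)\delta_{\ell-1}=1+\delta_\ell,\qquad
  q=\frac1{1+x_ey_e}.
\]
Then $1\le\alpha\le\lambda$. The induction hypothesis gives $\wh x\approx_\alpha x_e$. Since $p(\cdot,\cdot)\ge B$ in every subinstance, it also gives $\wh y\approx_\lambda y_e$ and $\wh z\approx_\lambda z_e$ (if $g_u(1)=0$, then $\wh z=z_e=0$). By Lemma~\ref{lem:stability}, $F(\wh x,\wh y,\wh z)\approx_\beta F(x_e,y_e,z_e)$ with
\[
  \beta=q\alpha+(1-q)\lambda=1+\big(1-q\,p(\Psi_e,v)\big)\delta_\ell=1+(1-p)\delta_\ell,
\]
where the last equality is~\eqref{eq:edge}. This factor is the same for all $e$. Taking the maximum over $e\in E_v$ and applying~\eqref{eq:recursion} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimator}]
Lemma~\ref{lem:error} gives the accuracy. For the running time, let $N_\ell$ be the largest number of calls in an evaluation with budget $\ell$, the initial call included. Thus $N_0=1$.

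For $\ell\ge1$, the calls that still have budget $\ell$ are indexed by sequences of distinct edges of $E_v$. There are at most $\sum_{j=0}^{\Delta}\Delta!/j!\le3\cdot\Delta!$ of them. Each of them, other than the initial call, is the first argument of one evaluation of $F$, whose other two arguments cost at most $2N_{\ell-1}$ calls. Hence
\[
  N_\ell\le3\cdot\Delta!\,(1+2N_{\ell-1})\le9\cdot\Delta!\,N_{\ell-1},
\]
and $N_\ell\le(9\cdot\Delta!)^\ell$. We store the current subinstance as a deletion flag on each edge and a shift counter on each vertex, and undo each change on return. A call then takes $O(\Delta)$ time apart from its recursive calls.
\end{proof}

\section{Approximate Counting}\label{sec:counting}

We now recover the partition function by deleting the edges one at a time. The case $E=\emptyset$ is trivial, and a tolerance above $1/2$ can be replaced by $1/2$.

\begin{theorem}\label{thm:main}
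Let $\Phi$ be an instance with $E\ne\emptyset$ that satisfies Condition~\ref{cond}, let $\Delta$ be its maximum degree, and let $B$ be as in~\eqref{eq:B}. Given $\Phi$ and $\eps\in(0,1/2]$, a deterministic algorithm computes $\wh Z$ with
\[
  (1-\eps)Z(\Phi)\le\wh Z\le(1+\eps)Z(\Phi)
\]
in time $O(\abs V)+(\abs E/\eps)^{O(\kappa)}$, where $\kappa=\Delta\log(2\Delta)\cdot B^{-1}\log(2/B)$. In particular, the time is $O\big(\abs V\cdot(\abs E/\eps)^{\poly(\Delta,1/B)}\big)$.
\end{theorem}

\begin{proof}
Let $E=\{e_1,\dots,e_m\}$ with $e_i=\{v_i,u_i\}$. Let $\Phi_i$ be $\Phi$ with $e_1,\dots,e_i$ deleted, so that $\Phi_0=\Phi$ and $Z(\Phi_m)=\prod_vf_v(0)$. If $f_{v_i}(1)=0$, then every edge set containing $e_i$ has weight zero, and $Z(\Phi_{i-1})=Z(\Phi_i)$. Applying~\eqref{eq:edge} at all other indices gives
\[
  Z(\Phi)=\prod_{v\in V}f_v(0)\prod_{i:\ f_{v_i}(1)>0}\Big(1+R(\Phi_i,v_i)\,R(\Phi_i^{v_i},u_i)\Big).
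\]
Let $\ell\ge0$ be the least integer with $\delta_\ell\le\eps/(4m)$, and let $\wh Z$ be the same product with $\wh R_\ell$ in place of $R$. By Theorem~\ref{thm:estimator}, each factor is correct within $(1+\delta_\ell)^2$. So $\wh Z$ is within a factor $(1+\delta_\ell)^{2m}\le\exp(\eps/2)\le1+\eps$ of $Z(\Phi)$, which gives both inequalities.

Computing $B$, $\ell$ and the at most $2m$ estimates takes time $O\big(\abs V+m\Delta(9\cdot\Delta!)^\ell\big)$. Since $1-B\le\exp(-B)$ and $m/\eps\ge2$,
\[
  \ell\le\left\lceil\frac1B\log\frac{4m}{B\eps}\right\rceil=O\!\left(\frac1B\,\log\frac2B\,\log\frac m\eps\right).
\]
Together with $\log(9\cdot\Delta!)=O(\Delta\log(2\Delta))$, this gives the stated time.
\end{proof}

The last bound in Theorem~\ref{thm:main} is the one stated in~\cite{HLQZ25}. By~\eqref{eq:shift} we have $f_v(k)\le r^kf_v(0)$, so $1/B\le(1+r^2)^\Delta$, and Theorem~\ref{thm:informal} follows. Theorem~\ref{thm:informal-matchings} is the following special case.

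\begin{corollary}\label{cor:matchings}
Let $G$ have maximum degree $\Delta\ge1$, let $1\le b_v\le b$ for all $v$, and let $\eps\in(0,1/2]$. The number of $\vecb$-matchings of $G$ can be approximated deterministically, with relative error $\eps$, in time $O\big(\abs V\cdot(\abs E/\eps)^{\poly(\Delta^b)}\big)$. The same holds for $\vecb$-edge covers, with exponent $\poly(2^\Delta)$.
\end{corollary}

\begin{proof}
For $\vecb$-matchings, let $f_v(k)$ be the indicator of $k\le b_v$ for $0\le k\le\deg_G(v)$. Condition~\ref{cond} holds, $r\le1$, and $1/B\le\sum_{k\le b}\binom\Delta k\le\min\{1+\Delta^b,2^\Delta\}$. Now apply Theorem~\ref{thm:main}.

If $b_v>\deg_G(v)$ for some $v$, there is no $\vecb$-edge cover. Otherwise we count the complements of the covers, taking $f_v(k)$ to be the indicator of $k\le\deg_G(v)-b_v$. Again Condition~\ref{cond} holds, $r\le1$, and $1/B\le2^\Delta$.
\end{proof}

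\appendix

\section{Bit Complexity}\label{sec:bits}

Define the length of a fraction as the larger of the bit lengths of its numerator and denominator. Suppose that $\eps$ and all signature entries are fractions of length at most $L$. The identity
\[
  H\Big(\frac{x_1}{x_2},\frac{y_1}{y_2},\frac{z_1}{z_2}\Big)=\frac{x_1(y_2z_2+y_1z_1)}{z_2(x_2y_2+x_1y_1)}
\]
shows that the length of a value of $H$ is at most one more than the sum of the lengths of its arguments. A minimum or maximum only selects one of its arguments. By induction, an evaluation of $\wh R_\ell$ with $N$ calls handles only numbers of length $O(NL)$. The remaining steps compute $B$, the numbers $\delta_0,\dots,\delta_\ell$, and a product of at most $\abs V+\abs E$ factors. In exact rational arithmetic, the bit complexity of the algorithm is therefore polynomial in $L$ and in the time bound of Theorem~\ref{thm:main}.

\end{document}
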